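\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathscr F}
\newcommand{\p}{\mathfrak p}
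\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Sha}{\mbox{\cyr{X}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Shafarevich--Tate groups in congruence classes]{On Shafarevich--Tate groups and analytic ranks\\in congruence classes of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and let $p$ be a good ordinary prime, subject to conditions on the Galois image and on local $p$-torsion. By a theorem of Vigni, rank $0$ or $1$ and finiteness of the Shafarevich--Tate group pass from $E$ to the members of its Hida family. We prove that they pass to newforms that are only congruent to $E$, of any even weight, any slope and either root number. We also allow $E$ to have rank $2$, in which case the conclusion concerns the forms of root number $-1$. These results follow from a theorem with no hypothesis on the rank of $E$: if a congruent form has Selmer corank $1$, then a Heegner cycle attached to it is non-torsion, and its Shafarevich--Tate group is finite, with order given by an index formula. In weight $2$ the level may be divisible by any power of $p$, and we also obtain the analytic rank.
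\end{abstract}

\subjclass[2020]{11F11 (primary), 11F33, 14C25 (secondary)}
\keywords{Modular forms, congruences, Heegner cycles, Kolyvagin classes, Shafarevich--Tate groups.}

\maketitle

\section{Introduction}

This article asks how much the arithmetic of one elliptic curve determines the algebraic ranks and the Shafarevich--Tate groups of the modular forms that are congruent to it.

Let $E/\Q$ be an elliptic curve of conductor $N$, with newform $f$. Let $\fP$ be a prime of $\bar\Q$ above $p$. A newform $g$ of even weight and trivial character has a root number $\varepsilon(g)$, an analytic rank $r_\an(g)$ and a $\fP$-primary Selmer group $\Sel_\fP(g/\Q)$. The rank of the image of the $\fP$-adic Abel--Jacobi map is denoted by $r_{\alg,\fP}(g)$, and the quotient of the Selmer group by the contribution of algebraic cycles is denoted by $\Sha_\fP(g/\Q)$. We set $r_{\min}(g):=(1-\varepsilon(g))/2$.

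Our starting point is a theorem of Vigni (\cite[Theorem A]{Vigni}). Suppose that $N$ is square-free and $E(\Q)$ has rank $r\leq1$. The theorem states that, for all but finitely many ordinary $p$ with $\Sha(E/\Q)[p^\infty]$ finite, one has $r_{\alg,\fP}(g)=r$ and $\#\Sha_\fP(g/\Q)<\infty$ whenever $g$ is a member of the Hida family through $f$ with trivial character and weight $k\equiv2\pmod{2(p-1)}$. Its proof moves the Heegner point of $E$ along the family by means of Howard's big Heegner points (\cite{Howard-Inv}). A counterpart for Coleman families is given in \cite{PPV}. This method needs a family that joins $g$ to $f$, so the two forms have the same root number. It also needs a non-torsion Heegner point on $E$, so $r\leq1$. We remove the first restriction and relax the second.

The following conditions are in force throughout the paper.

\begin{assumption}\label{ass}
The prime $p\geq5$ is of good ordinary reduction for $E$, the representation $G_\Q\to\mathrm{Aut}(E[p])$ is surjective, and $E(\Q_q)[p]=0$ for every prime $q\mid Np$.
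\end{assumption}

If $E$ has no complex multiplication, then this discards finitely many ordinary primes, together with those for which $E(\Q_p)[p]\neq0$. The latter satisfy $a_p(f)\equiv1\pmod p$, so they have density $0$; conjecturally they are finite in number (\cite{DW}).

Let $\sF$ be the set of newforms $g$ with trivial character, of any even weight $k$ and any level $M$, such that
\begin{equation}\label{cong-eq}
a_\ell(g)\,\ell^{1-k/2}\equiv a_\ell(f)\pmod\fP\quad\text{for all primes $\ell\nmid MNp$}
\end{equation}
and such that
\begin{itemize}
\item $E(\Q_q)[p]=0$ for every prime $q\mid M$ (this is automatic if $M=Np^n$);
\item either $p\nmid M$ or $k=2$.
\end{itemize}
The set $\sF$ contains the specializations considered by Vigni. It also contains forms of every large even weight and of both root numbers (Remark \ref{size-rem}). No condition is placed on $a_p(g)$.

Here is our first result, which is proved in \S\ref{A-subsec}.

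\begin{theoremA}
Suppose that $E(\Q)$ has rank $r\leq2$ and $\Sha(E/\Q)[p^\infty]$ is finite. Let $g\in\sF$; if $r=2$, suppose that $\varepsilon(g)=-1$.
\begin{enumerate}
\item Assume that $\Sha(E/\Q)[p]=0$. If $r>0$ and $\varepsilon(g)\neq\varepsilon(f)$, assume also that $E(\Q)\not\subset pE(\Q_p)$. Then
\[ r_{\alg,\fP}(g)=r_{\min}(g),\qquad\Sha_\fP(g/\Q)=0. \]
\item Without the assumptions in (1), there is an integer $a\geq1$, depending only on $E$ and $p$, with the following property: if \eqref{cong-eq} holds modulo $p^a$, then $r_{\alg,\fP}(g)=r_{\min}(g)$ and $\Sha_\fP(g/\Q)$ is finite.
\end{enumerate}
\end{theoremA}

The sign condition for $r=2$ is necessary, as the case $g=f$ shows. Theorem A is deduced from the next result (Theorem \ref{K-thm} and \S\ref{Q-subsec}), in which the rank of $E$ is arbitrary.

\begin{theoremB}
Let $g\in\sF$.
\begin{enumerate}
\item If $\Sel_\fP(g/\Q)$ has corank $s\leq1$, then $r_{\alg,\fP}(g)=s$ and $\Sha_\fP(g/\Q)$ is finite.
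\item Let $K$ be an imaginary quadratic field in which all primes dividing $6MNp$ split. If $\Sel_\fP(g/K)$ has corank $1$, then the Heegner class $y_K$ of $g$ is non-torsion and
\[ \len_\cO\Sha_\fP(g/K)=2\len_\cO\bigl(H^1_f(K,T)/\cO y_K\bigr)-2t. \]
\end{enumerate}
\end{theoremB}

Here $T$ is the self-dual Galois lattice of $g$ and $\cO$ is its ring of coefficients. The integer $t\geq0$ is defined in \S\ref{local-subsec}; it is local at $p$ and plays the role of a Tamagawa exponent.

In weight $2$ we can pass to analytic ranks (\S\ref{C-subsec}). Write $A_g$ for the abelian variety attached to a newform $g$ of weight $2$.

\begin{theoremC}
Let $g\in\sF$ have weight $2$, and suppose that $\Sel_\fP(g/\Q)$ has corank at most $1$; this holds in both cases of Theorem A. Then $r_\an(g)=r_{\min}(g)$, the rank of $A_g(\Q)$ is $r_{\min}(g)\dim A_g$, and the full group $\Sha(A_g/\Q)$ is finite.
\end{theoremC}

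Theorem B is a converse to Nekov\'a\v r's theorem on Heegner cycles (\cite{Nek}). For elliptic curves, converses of this kind follow from Kolyvagin's conjecture (\cite{WZhang}, \cite{BCGS}), and a version at every prime is announced in \cite{OpenAI}. In higher weight, the closest results we know are those of Wang (\cite{Wang}), where the weight is small compared with $p$, and of Longo--Pati--Vigni (\cite{LPV}), where $g$ is ordinary; see also \cite{Masoero} for the structure of $\Sha_\fP(g/K)$ when $y_K$ is already known to be non-torsion. In our setting $p$ is fixed, while the weight and the slope of $g$, or the power of $p$ in its level, are unbounded.

Three limitations should be stated. The primes with $E(\Q_p)[p]\neq0$ are not excluded in \cite[Theorem A]{Vigni}, and we do not treat them. We prove nothing about $\Sha_\fP(g/\Q)$ when the Selmer corank of $g$ is at least $2$. Finally, in weight larger than $2$, the passage from a non-torsion Heegner cycle to analytic rank $1$ still requires a hypothesis on height pairings, as in \cite[Theorem B]{Vigni} and \cite{Vigni2}.

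The proof runs as follows. When $r=2$ the Heegner point of $E$ is torsion, so there is nothing to propagate. We propagate Kolyvagin's derived classes instead; for $E$ they are known to be non-trivial modulo $p$, whatever the rank (\cite{WZhang}, \cite{BCGS}). The link between $f$ and $g$ is a $p$-adic modular function $F_g$ of weight $0$, whose CM values are logarithms of Heegner cycles and which is congruent to $F_f$. This congruence was used by Kriz and Li for Heegner points (\cite{KL}). Our main local result (Proposition \ref{local-prop}) expresses the localization at $p$ of every derived class of $g$ as a derived value of $F_g$ times one fixed non-zero vector. That vector may be highly divisible by $p$, but it does not depend on the derived class, so no integral $p$-adic Hodge theory is needed. We then run two Kolyvagin arguments along the same sequence of auxiliary primes, one for $E[p]$ and one for $g$ (\S\ref{K-subsec}). The individual steps of these arguments go back to Kolyvagin, McCallum and Howard (\cite{Kol}, \cite{McCallum}, \cite{Howard-Kol}). The comparison of Selmer groups that leads from Theorem B to Theorem A is an instance of the local sign decomposition of Burungale--Kobayashi--Nakamura--Ota (\cite{BKNO}).

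\subsection{Notation and conventions}

We fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$, the second of which induces $\fP$; congruences are understood in $\bar\Z_p$. Complex conjugation is denoted by $\tau$, and $\Fr_\ell$ is an arithmetic Frobenius at $\ell$. If $x$ is an element of a module of finite length over a ring $R$, then its \emph{order} $\ord(x)$ is the length of $Rx$.

\section{Selmer groups of congruent forms}\label{selmer-sec}

We attach two Selmer groups to $E$, one for each sign, and show that they control the Selmer groups of all forms in $\sF$.

\subsection{Galois representations and Shafarevich--Tate groups}

Fix $g\in\sF$, of weight $k$ and level $M$, and let $S$ be the set of primes dividing $MNp$. Let $\cO$ be the valuation ring of the completion at $\fP$ of the Hecke field of $g$, with uniformizer $\varpi$ and residue field $\F$. Set $a_\ell^\dagger:=a_\ell(g)\ell^{1-k/2}$. Let $V$ be the self-dual twist of the $\fP$-adic representation of $g$; for $\ell\notin S$, the characteristic polynomial of $\Fr_\ell$ on $V$ is $X^2-a^\dagger_\ell X+\ell$. Fix a stable lattice $T\subset V$. By \eqref{cong-eq}, $T/\varpi\simeq E[p]\otimes\F$. The determinant gives a perfect alternating pairing $T\times T\to\cO(1)$, so the local Tate pairings below are symmetric.

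For a number field $F$, let $\Sel_\fP(g/F):=H^1_f(F,V/T)$ be the Bloch--Kato Selmer group (\cite{BK}). Let $\Lambda(g/F)\subset H^1_f(F,V)$ be the span of the Abel--Jacobi classes of homologically trivial cycles over $F$ on the Kuga--Sato variety (the modular curve, if $k=2$). As in \cite{Nek} and \cite{Vigni}, $r_{\alg,\fP}(g)$ is the dimension of $\Lambda(g/\Q)$, and $\Sha_\fP(g/F)$ is the cokernel of $\Lambda(g/F)\to\Sel_\fP(g/F)$. Thus $\Sha_\fP(g/F)$ is finite if and only if $\Lambda(g/F)=H^1_f(F,V)$. In that case it is the quotient of $\Sel_\fP(g/F)$ by its divisible part.

The quotient of $\Sel_\fP(g/\Q)$ by its divisible part carries a perfect alternating pairing (\cite{Flach}). Moreover, since $T/\varpi$ is irreducible, the parity conjecture holds for $g$ (\cite{Nek-parity}; see also \cite{BKNO}). Therefore
\begin{equation}\label{parity-eq}
\dim_\F\Sel_\fP(g/\Q)[\varpi]\equiv\mathrm{corank}_\cO\Sel_\fP(g/\Q)\equiv r_{\min}(g)\pmod2.
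\end{equation}

\subsection{Local conditions}

For $q\in S$ we have $H^0(\Q_q,T/\varpi)=0$, hence $H^2(\Q_q,T/\varpi)=0$ by duality. The local Euler characteristic formula has two consequences, for every $h\geq1$:
\begin{itemize}
\item $H^1(\Q_q,T/\varpi^h)=0$ if $q\in S$ and $q\neq p$;
\item $H^1(\Q_p,T)$ is free of rank $2$ and $H^1(\Q_p,T/\varpi^h)=H^1(\Q_p,T)/\varpi^h$.
\end{itemize}
The submodule $H^1_f(\Q_p,T)$ is an isotropic direct summand of rank $1$. As $p$ is odd, $H^1(\Q_p,T)$ is therefore a \emph{hyperbolic plane}, that is, a sum of two free isotropic submodules of rank $1$ in perfect duality. We call these two submodules its \emph{axes}.

\begin{lemma}\label{plane-lemma}
Let $R=\cO/\varpi^h$ and let $X=X^\perp$ be a submodule of the hyperbolic plane $R\oplus R$. If $X\cap(R\oplus0)$ has length $b$, then $X=\varpi^{h-b}R\oplus\varpi^bR$. In particular, if $X$ is free, then it is one of the two axes.
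\end{lemma}

\begin{proof}
The second projection of $X$ is the annihilator of $X\cap(R\oplus0)$, which is $\varpi^bR$. If $(x,\varpi^b)\in X$, then $2x\varpi^b=0$ by isotropy. Hence $(x,0)\in X$, and so $(0,\varpi^b)\in X$.
\end{proof}

\subsection{The two Selmer groups of $E$}

The preceding discussion applies to $g=f$ and $T=T_pE$. Each axis of $H^1(\Q_p,T_pE)$, together with the unramified conditions away from $Np$, defines a Selmer group in $H^1(\Q,E[p^\infty])$. The axis $E(\Q_p)\hat\otimes\Z_p$ gives the usual Selmer group, which we call $\Sel^{\varepsilon(f)}$. We call the other one $\Sel^{-\varepsilon(f)}$.

\begin{lemma}\label{two-lemma}
The difference $\dim\Sel^{-\varepsilon(f)}[p]-\dim\Sel^{\varepsilon(f)}[p]$ is $-1$ if $\loc_p$ is non-zero on $\Sel^{\varepsilon(f)}[p]$, and is $1$ otherwise. Likewise, the difference of the coranks is $-1$ if $\loc_p$ is non-zero on $H^1_f(\Q,V_pE)$, and is $1$ otherwise.
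\end{lemma}

\begin{proof}
Let $A$ be $E[p]$ or $V_pE$. By Poitou--Tate duality, the image in $H^1(\Q_p,A)$ of the classes unramified outside $Np$ is its own orthogonal complement, so it is one of the axes. The Selmer group defined by the other axis consists of the classes that are trivial at $p$. The Selmer group defined by the image has dimension larger by $1$.
\end{proof}

\begin{proposition}\label{compare-prop}
If \eqref{cong-eq} holds modulo $\varpi^h$, then $\Sel_\fP(g/\Q)[\varpi^h]\simeq\bigl(\Sel^{\varepsilon(g)}\otimes_{\Z_p}\cO\bigr)[\varpi^h]$.
\end{proposition}

\begin{proof}
A representation over a local ring with absolutely irreducible reduction is determined by its trace (\cite{Carayol}). Hence $T/\varpi^h\simeq T_pE\otimes\cO/\varpi^h$, and this isomorphism respects the alternating pairings up to a unit. By Lemma \ref{plane-lemma}, it carries $H^1_f(\Q_p,T)/\varpi^h$ to the reduction of one of the axes for $E$. There is no local cohomology at the other primes of $S$, and $H^0(\Q,E[p])=0$. We obtain $\Sel_\fP(g/\Q)[\varpi^h]\simeq(\Sel^\epsilon\otimes\cO)[\varpi^h]$ for some sign $\epsilon$. By Lemma \ref{two-lemma} and \eqref{parity-eq} for $f$, the dimension of $\Sel^\epsilon[p]$ is even exactly when $\epsilon=1$. Now \eqref{parity-eq} for $g$ gives $\epsilon=\varepsilon(g)$.
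\end{proof}

\begin{remark}\label{size-rem}
Let $\theta=q\,d/dq$. If $i+j$ is even, then $E_{p-1}^j\theta^if$ is an eigenform modulo $p$ of weight $2+i(p+1)+j(p-1)$, and by the Deligne--Serre lemma its eigenvalues are those of a member of $\sF$ of that weight. Every large even weight arises in this way. By \cite{BKNO}, if $p\nmid M$, then the axis selected by $g$ is the one selected by $f$ exactly when $k\equiv2\pmod4$. Hence $\varepsilon(g)=(-1)^{k/2-1}\varepsilon(f)$, and both root numbers occur infinitely often. This remark is not used in the proofs.
\end{remark}

\section{Heegner cycles and Kolyvagin classes}\label{heegner-sec}

After recalling the construction of Kolyvagin classes, we compute their localizations at $p$ and compare the results for $g$ and for $f$.

\subsection{Heegner cycles}

Let $K$ be an imaginary quadratic field in which all primes dividing $6MNp$ split. Its discriminant is odd and different from $-3$. For each $q\in S$ choose a prime $\fq$ of $K$ above $q$, taking $\p$ to be the prime under $\fP$. Let $n$ be a square-free product of primes that are inert in $K$, let $K_n$ be the ring class field of conductor $n$, and set $\cG_n:=\Gal(K_n/K)$. The elliptic curve $\C/(\Z+n\cO_K)$, with its $\fq$-power torsion subgroups, defines compatible $K_n$-rational points $x_n$ on the curves $X_0(M')$ for all $M'$ supported on $S$. If $\ell\mid n$, then $\Tr_{K_n/K_{n/\ell}}x_n=T_\ell\,x_{n/\ell}$.

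We define classes $y_n\in H^1_f(K_n,T)$ as follows. If $k=2$, take the Kummer image of $x_n-\infty$ under a fixed non-zero map $T_pJ_0(M)\to T$. For $g=f$ we use the map given by a modular parametrization with Manin constant prime to $p$; one exists because $p\nmid2N$ and $E[p]$ is irreducible (\cite{Mazur}). If $k>2$, take the Abel--Jacobi image of the Heegner cycle above $x_n$ (\cite[\S5]{Nek}), divided by the $p$-adic unit $n^{k/2-1}$ and multiplied by a fixed power of $p$ that clears the denominators of the projectors. With this normalization, the relations of \cite[\S6]{Nek} and \cite[\S\S3, 5]{Gross} read
\begin{equation}\label{euler-eq}
\cores_{K_n/K_{n/\ell}}y_n=a_\ell^\dagger\,y_{n/\ell},\qquad\loc_\lambda y_n=\Fr_\ell\loc_\lambda y_{n/\ell},\qquad\tau y_n\in\pm\,\cG_n\,y_n.
\end{equation}
Here $\ell\mid n$, the prime $\lambda$ of $K_n$ above $\ell$ is arbitrary, and the sign does not depend on $n$. We set $y_K:=\cores_{K_1/K}y_1$.

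\subsection{Kolyvagin classes}

A \emph{Kolyvagin prime of level $m$} is a prime $\ell\notin S$, unramified in $K$, whose Frobenius in $K(E[p^m],T/p^m)/\Q$ is conjugate to $\tau$. Then $p^m$ divides $\ell+1$, $a_\ell^\dagger$ and $a_\ell(f)$. Let $\cN_m$ be the set of square-free products of such primes, and write $\cN_m(f)\supset\cN_m$ for the corresponding set when $g=f$. If $A$ is a quotient of $T/p^m$, then
\[ H^1(K\otimes\Q_\ell,A)=H^1_\ur\oplus H^1_\tr. \]
Here $H^1_\ur$ consists of the unramified classes and $H^1_\tr$ of the \emph{transverse} ones, which are those that become trivial over the completion of $K_\ell$. On each of the two eigenspaces for $\tau$, this decomposition is that of a hyperbolic plane into its axes (\cite[\S\S1.1, 1.5]{Howard-Kol}).

Let $n\in\cN_m$. For $\ell\mid n$, fix a generator $\sigma_\ell$ of $\Gal(K_n/K_{n/\ell})\simeq\Gal(K_\ell/K_1)$ and set $D_\ell:=\sum_{i=1}^\ell i\sigma_\ell^i$, so that
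\begin{equation}\label{D-eq}
(\sigma_\ell-1)D_\ell=\ell+1-\Tr_{K_n/K_{n/\ell}}.
\end{equation}
Set $\mathbf D_n:=\sum_\gamma\gamma\prod_{\ell\mid n}D_\ell$, where $\gamma$ runs over representatives in $\cG_n$ for $\cG_1$. The class $\mathbf D_ny_n$ is $\cG_n$-invariant modulo $p^m$. Since $K_n/\Q$ is solvable, $E(K_n)[p]=0$. So $\mathbf D_ny_n$ modulo $p^m$ is the restriction of a unique class
\[ \kappa_{n,m}=\kappa_{n,m}(g)\in H^1(K,T/p^m). \]
These classes are compatible with reduction in $m$, and $\kappa_{1,m}$ is the image of $y_K$.

\begin{proposition}[Kolyvagin, Nekov\'a\v r]\label{kol-prop}
The class $\kappa_{n,m}$ is an eigenvector for $\tau$, and its sign changes when a prime factor is added to $n$. It is unramified at the primes not dividing $np$. If $\ell\mid n$, then it is transverse at $\ell$ and
\[ \ord(\loc_\ell\kappa_{n,m})=\ord(\loc_\ell\kappa_{n/\ell,m}). \]
\end{proposition}

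\begin{proof}
See \cite[\S10]{Nek} and \cite[\S4]{McCallum}. We recall the computation at $\ell$, to make clear that it needs no further condition on $\ell$. The localizations above $\ell$ of $y_n$ are unramified, so $D_\ell$ acts on them as $\ell(\ell+1)/2\equiv0\pmod{p^m}$. This proves transversality.

Let $z:=p^{-m}(\sigma_\ell-1)\mathbf D_ny_n$. Let $u\in T$ be the value at $\Fr_\ell^2$ of a cocycle representing $\mathbf D_{n/\ell}y_{n/\ell}$. By \eqref{euler-eq} and \eqref{D-eq}, the value of $z$ at $\Fr_\ell^2$, taken modulo $(\Fr_\ell^2-1)T$, is
\[ p^{-m}\bigl((\ell+1)\Fr_\ell-a^\dagger_\ell\bigr)u=p^{-m}(\Fr_\ell^2-1)\,\ell\Fr_\ell^{-1}u. \]
Lift $\sigma_\ell$ to the inertia group. On the level of cocycles, $(\sigma_\ell-1)\mathbf D_ny_n-p^mz$ is the coboundary of an element of $T$ that reduces to $\kappa_{n,m}(\sigma_\ell)$. Evaluate this identity at $\Fr_\ell^2$. The first term vanishes there, and $\Fr_\ell^2-1$ is injective on $T$ by Deligne's bound. We get $\kappa_{n,m}(\sigma_\ell)\equiv-\ell\Fr_\ell^{-1}u\pmod{p^m}$, which gives the equality of orders.
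\end{proof}

\subsection{A $p$-adic modular function}

Consider the series
\[ F_g:=\sum_{(j,MNp)=1}a_j(g)\,j^{-k/2}q^j\in\cO[\![q]\!]. \]
Let $g^{[S]}$ be the form obtained from $g$ by removing the coefficients of index not prime to $MNp$. Then $F_g$ is the limit of $\theta^{(p-1)p^i-k/2}g^{[S]}$ as $i\to\infty$, so it is a $p$-adic modular form of weight $0$. By the $q$-expansion principle (\cite{Katz}), it is a function with coefficients in $\cO$ on the ordinary locus of $X_0(M')$ over $\Z_p$, for some $M'$ supported on $S\smallsetminus\{p\}$. We extend it linearly to divisors. Using the same $S$ and $M'$ for $f$, we read from the $q$-expansions that
\begin{equation}\label{F-eq}
F_g\equiv F_f\pmod\varpi,\qquad F_g(T_\ell\,x)=a_\ell^\dagger F_g(x)\quad\text{for $\ell\notin S$}.
\end{equation}

Let $L$ be the completion of $K_n$ at $\fP$, which is unramified over $\Q_p$. The conjugates of $x_n$ are ordinary, so $F_g$ takes values in $\cO_L\otimes_{\Z_p}\cO$ on them. Write $P_q(q^{-s})^{-1}$ for the Euler factor of $L(g,s)$ at $q$. Let $[\fq]\in\cG_n$ be the element that acts on CM curves by $A\mapsto A/A[\fq]$, and set
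\[ \cE:=\prod_{q\in S}P_q\bigl(q^{-k/2}[\fq]\bigr),\qquad\cE(1):=\prod_{q\in S}P_q(q^{-k/2}). \]
The inverse roots of $P_q$ have absolute value at most $q^{(k-1)/2}$, so $\cE(1)\neq0$.

A generator $\omega$ of $\Fil^0D_\dR(V)$ lets us view the Bloch--Kato logarithm and dual exponential over $L$ as maps with values in $L\otimes_{\Z_p}\cO$. For $y\in H^1_f(L,V)$ and $w\in H^1(L,V)$, the Tate pairing is
\begin{equation}\label{tate-eq}
\langle y,w\rangle_L=\Tr_{L/\Q_p}(\log y\cdot\exp^*w).
\end{equation}

\begin{theorem}[Bertolini--Darmon--Prasanna, Liu--Zhang--Zhang]\label{bdp-thm}
One can choose $\omega$, independently of $n$, so that for all $\gamma\in\cG_n$
\[ F_g(\gamma x_n)=\log\bigl(\loc_\fP(\cE\gamma y_n)\bigr). \]
For $g=f$, the generator $\omega$ is a $p$-adic unit times the N\'eron differential.
\end{theorem}

\begin{proof}
Suppose that $p\nmid M$. The logarithm of the cycle above an ordinary CM point is the middle component of the Coleman primitive of $g$ at that point, and applying the Euler factor at $p$ to this component gives the value of $\theta^{-k/2}g^{[p]}$. This is \cite[\S\S3.7--3.8]{BDP} for generalized Heegner cycles; see \cite[\S4.1]{BDP2} and \cite{Castella} for classical ones. The constant in these formulas depends on $n$ only through the factor $n^{k/2-1}$ that we have removed.

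For $k=2$ and arbitrary $M$, the formula is in \cite{LZZ} and \cite[\S3]{KL}. The reason is short. On the ordinary locus containing $\infty$, both $\theta^{-1}g^{[p]}$ and the abelian integral from $\infty$ are primitives of $g^{[p]}dq/q$ that are analytic on residue discs. Both are killed by $U_p$. Their difference is constant on each disc, and the $p$ points of $U_p(x)$ lie in a single disc, so the difference is zero.

In both cases, the factors at $q\neq p$ arise because $g^{[S]}$ is obtained from $g^{[p]}$ by degeneracy maps, which act on Heegner points through $[\fq]$. The last assertion follows from our choice of parametrization.
\end{proof}

\subsection{Localization at $p$}\label{local-subsec}

The degree of $L$ is unbounded as $n$ varies, so we need a uniform estimate.

\begin{lemma}\label{exp-lemma}
There is an integer $c_0$ such that $p^{c_0}\exp^*H^1(L,T)\subset\cO_L\otimes\cO$ for all finite unramified extensions $L/\Q_p$.
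\end{lemma}

\begin{proof}
Let $\breve\Q_p$ be the completed maximal unramified extension of $\Q_p$, with absolute Galois group $I$, and let $\chi$ be the cyclotomic character. Let $Y$ be the Banach space $V\otimes(B_\dR^+/\Fil^j)$, with $j$ large. Cup product with $\log\chi$ identifies $\Delta:=\breve\Q_p\otimes\Fil^0D_\dR(V)$ with $H^1(I,Y)$. The map $\exp^*$ is restriction to $I$ followed by the inverse of this identification (\cite[Chapter II, \S1.2]{Kato-LNM}). In other words, $(y,\delta)\mapsto dy+\delta\log\chi$ is a continuous surjection from $Y\oplus\Delta$ onto the Banach space of continuous cocycles $I\to Y$, and a cocycle determines its component $\delta$. By the open mapping theorem, $\delta$ is bounded on the bounded set of cocycles with values in $T$.
\end{proof}

Let $\eta=\eta(g)\in H^1_f(\Q_p,V)$ be the vector with $\log\eta=\cE(1)^{-1}$, and define $t\in\Z$ by
\[ \cO\eta=\varpi^tH^1_f(\Q_p,T). \]
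This is the integer in Theorem B. Rescaling the classes $y_n$ rescales $\eta$ by the same factor, so the formula in Theorem B does not depend on their normalization.

For $g=f$ we have $t=0$. Indeed, $\cE(1)=\prod_{q\in S}\#\tilde E^{\mathrm{ns}}(\F_q)/q$, and the factors with $q\neq p$ are units because $E(\Q_q)[p]=0$. The module $E(\Q_p)\hat\otimes\Z_p$ is free of rank $1$, and it contains the formal group with index the $p$-part of $\#\tilde E(\F_p)$. The logarithm maps the formal group onto $p\Z_p$, so it maps $E(\Q_p)\hat\otimes\Z_p$ onto $\cE(1)^{-1}\Z_p$.

\begin{proposition}\label{local-prop}
There is an integer $c\geq0$ with the following property. For all $m\geq1$ and $n\in\cN_{m+c}$, there is $\phi_n=\phi_n(g)\in\cO$ such that $F_g(\mathbf D_nx_n)\equiv\phi_n\pmod{p^{m+c}}$, the vector $\phi_n\eta$ lies in $H^1_f(\Q_p,T)$, and
\[ \loc_\p\kappa_{n,m}=\phi_n\eta\bmod p^m. \]
\end{proposition}

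\begin{proof}
Enlarge $c_0$ so that $p^{c_0}\cE$ has coefficients in $\cO$, and choose $c\geq c_0$ with $p^{c-c_0}\in\cE(1)\cO$. Put $m':=m+c$.

For $\gamma\in\cG_n$, the element $(\gamma-1)\mathbf D_n$ lies in the ideal of $\Z[\cG_n]$ generated by the elements \eqref{D-eq}. The function $F_g$ is integral, and $p^{m'}$ divides $\ell+1$ and $a^\dagger_\ell$ for $\ell\mid n$. By \eqref{F-eq}, it follows that $F_g(\gamma\mathbf D_nx_n)\equiv F_g(\mathbf D_nx_n)\pmod{p^{m'}}$. Taking $\gamma$ in $\Gal(L/\Q_p)$, we see that $F_g(\mathbf D_nx_n)$ is Galois invariant modulo $p^{m'}$. Since $L/\Q_p$ is unramified, it is congruent to an element $\phi_n\in\cO$.

Next, corestriction $H^1(L,T)\to H^1(\Q_p,T)$ is surjective. Indeed, its cokernel is dual to $H^1(L/\Q_p,W)$, where $W:=H^0(L,V/T)$. The operator $\Fr_p-1$ is injective on the cofinitely generated module $W$, hence surjective, so this group is zero.

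Let $w_0\in H^1(\Q_p,T)$ and write $w_0=\cores w$, so that $\Tr_{L/\Q_p}\exp^*w=\exp^*w_0$. Theorem \ref{bdp-thm} and \eqref{tate-eq} give
\[ \bigl\langle\loc_\fP(\cE\,\mathbf D_ny_n),w\bigr\rangle_L=\Tr_{L/\Q_p}\bigl(F_g(\mathbf D_nx_n)\exp^*w\bigr). \]
We reduce this modulo $p^{m'-c_0}$. By Lemma \ref{exp-lemma}, the right side becomes $\phi_n\exp^*w_0$, which equals $\cE(1)\langle\phi_n\eta,w_0\rangle$. For the left side, let $z\in H^1(\Q_p,T)$ lift $\loc_\p\kappa_{n,m'}$. Every class $\loc_\fP(\gamma\mathbf D_ny_n)$ is congruent modulo $p^{m'}$ to the restriction of $z$, so the left side becomes $\cE(1)\langle z,w_0\rangle$. By the choice of $c$,
\[ \langle z-\phi_n\eta,w_0\rangle\in p^m\cO\quad\text{for all $w_0\in H^1(\Q_p,T)$}. \]
The pairing is perfect, so $z-\phi_n\eta\in p^mH^1(\Q_p,T)$.
\end{proof}

From now on, $c$ is an integer that works for both $g$ and $f$. For $n\in\cN_1(f)$ we write $\bar\kappa_n:=\kappa_{n,1}(f)\in H^1(K,E[p])$.

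\begin{corollary}\label{transfer-coro}
Let $n\in\cN_{m+c}$ and let $h$ be the length of $\cO/p^m$. If $\loc_\p\bar\kappa_n\neq0$, then $t\geq0$ and
\[ \ord\bigl(\loc_\p\kappa_{n,m}(g)\bigr)=\max(h-t,0). \]
\end{corollary}

\begin{proof}
Proposition \ref{local-prop} for $f$ shows that $\phi_n(f)$ is a unit, because $\eta(f)$ is integral. By \eqref{F-eq}, $\phi_n(g)\equiv\phi_n(f)\pmod\varpi$, so $\phi_n(g)$ is a unit too. Now apply Proposition \ref{local-prop} to $g$.
\end{proof}

\section{Shafarevich--Tate groups in congruence classes: Selmer corank one}\label{sha-sec}

This section contains the proof of Theorem B. Nothing is assumed here about the rank of $E$.

\subsection{Modified Selmer groups}

Let $R:=\cO/p^m$, of length $h$, and let $n\in\cN_m$. Let $H(n)\subset H^1(K,T/p^m)$ be the module of classes that lie in $H^1_f(\Q_p,T)/p^m$ at both primes above $p$, are transverse at the primes dividing $n$, and are unramified elsewhere. Thus $H(1)=\Sel_\fP(g/K)[p^m]$. If $n\in\cN_{m+c}$, then $\kappa_{n,m}\in H(n)$ by Propositions \ref{kol-prop} and \ref{local-prop}; the condition at $\bar\p$ follows from the one at $\p$ by applying $\tau$.

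For $n\in\cN_1(f)$, define $\bar H(n)\subset H^1(K,E[p])$ in the same way. Since $E$ has good reduction at $p$, we have $\bar\kappa_n\in\bar H(n)$ for all such $n$ (\cite[Proposition 6.2]{Gross}).

We use two consequences of global duality, which apply to $H(n)$ and to $\bar H(n)$.
\begin{itemize}
\item[(D1)] There is an isomorphism $H(n)\simeq R^e\oplus X\oplus X$, for some $e\in\{0,1\}$ and some $R$-module $X$ (\cite[Theorem 1.4.2]{Howard-Kol}).
\item[(D2)] Let $v$ be $p$ or a Kolyvagin prime of level $m$, and drop the local conditions above $v$. For each sign $\epsilon$, the image of the $\epsilon$-eigenspace of the resulting module in the hyperbolic plane $H^1(K\otimes\Q_v,T/p^m)^\epsilon$ is its own orthogonal complement (Poitou--Tate duality).
\end{itemize}

\begin{lemma}\label{cheb-lemma}
Given three eigenvectors for $\tau$, each in $H^1(K,T/p^m)$ or in $H^1(K,E[p])$, there are infinitely many Kolyvagin primes $\ell$ of level $m+c$ such that $\loc_\ell$ preserves the order of all three.
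\end{lemma}

\begin{proof}
After discarding zero classes and replacing the others by multiples, we may assume that each has order $1$. Let $\Omega:=K(E[p^{m+c}],T/p^{m+c})$. The field $K$ is ramified at a prime not dividing $Np$, so $G_K$ surjects onto $\mathrm{Aut}(E[p])$. Take an element acting as $-1$ on $E[p]$. Its $p^j$-th power, for $j$ large, acts as $-1$ on both $E[p^{m+c}]$ and $T/p^{m+c}$, and so it is central in $\Gal(\Omega/K)$. Hence restriction to $G_\Omega$ is injective on our cohomology groups.

Let $\xi$ be one of the classes, with sign $\epsilon$. It restricts to a non-zero equivariant homomorphism from $G_\Omega$ to $E[p]$ or to $E[p]\otimes\F$, whose image spans by irreducibility. Therefore the homomorphism
\[ \gamma\longmapsto\xi\bigl((\tau\gamma)^2\bigr)=(1+\epsilon\tau)\xi(\gamma) \]
is non-zero on $G_\Omega$, and its kernel has index at least $p\geq5$. Choose $\gamma\in G_\Omega$ outside the three kernels. By Chebotarev's theorem, infinitely many primes have Frobenius $\tau\gamma$ in a finite Galois extension of $\Q$ that contains $\Omega$ and splits the classes. These primes have the required property.
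\end{proof}

\subsection{The classes of $E$ modulo $p$}

The following theorem is the only place where we use that $p$ is ordinary for $E$.

\begin{theorem}[W. Zhang, Burungale--Castella--Grossi--Skinner]\label{bcgs-thm}
There is $n\in\cN_1(f)$ such that $\bar\kappa_n\neq0$.
\end{theorem}

\begin{proof}
We quote \cite[Theorem B]{BCGS}, which extends \cite{WZhang}. Its hypotheses are that $p>3$ is good ordinary, the action on $E[p]$ is surjective, the discriminant of $K$ is odd and different from $-3$, and the primes dividing $Np$ split in $K$. Its conclusion is that the minimal exponent of $p$-divisibility of the derived Heegner points equals the $p$-adic valuation of the product of the Tamagawa numbers of $E$. This valuation is $0$, since $E(\Q_q)[p]=0$ for $q\mid N$.
\end{proof}

\begin{lemma}\label{exchange-lemma}
Let $n\in\cN_1(f)$ be such that $\bar\kappa_n\neq0$.
\begin{enumerate}
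\item Let $v$ be $p$ or a prime factor of $n$. There is a non-zero eigenvector $\xi\in H^1(K,E[p])$ with the following property: if $\ell\nmid n$ is a prime in $\cN_1(f)$ at which $\xi$ and $\bar\kappa_n$ are both non-zero, then $\loc_v\bar\kappa_{n\ell}\neq0$. If $v\mid n$, it follows that $\bar\kappa_{n\ell/v}\neq0$.
\item The space $\bar H(n)$ is spanned by $\bar\kappa_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of $\bar\kappa_n$. By (D2), there is a non-zero class $\xi$ of sign $-\epsilon$ that satisfies the conditions defining $\bar H(n)$ away from $v$. Let $\ell$ be as in (1). By Proposition \ref{kol-prop}, $\loc_\ell\bar\kappa_{n\ell}$ is a non-zero transverse class of sign $-\epsilon$, so it pairs non-trivially with $\loc_\ell\xi$. The local pairings of $\bar\kappa_{n\ell}$ and $\xi$ add up to zero, and they vanish away from $\ell$ and $v$. Hence $\loc_v\bar\kappa_{n\ell}\neq0$. The last assertion in (1) follows from Proposition \ref{kol-prop}.

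If $\bar H(n)^{-\epsilon}$ contained a non-zero class $\xi$, then the same argument, with $\ell$ supplied by Lemma \ref{cheb-lemma}, would give a sum of local pairings with exactly one non-zero term. So $\bar H(n)^{-\epsilon}=0$. Now choose $\ell\nmid n$ with $\loc_\ell\bar\kappa_n\neq0$. Then $\bar\kappa_{n\ell}\neq0$, so $\bar H(n\ell)^\epsilon=0$ by what we have just proved. The kernel of $\loc_\ell$ on $\bar H(n)^\epsilon$ lies in $\bar H(n\ell)^\epsilon$, and its image is a line. This proves (2).
\end{proof}

\subsection{Results over $K$}\label{K-subsec}

We can now prove part (2) of Theorem B.

\begin{theorem}\label{K-thm}
If $\Sel_\fP(g/K)$ has corank $1$, then $y_K$ is non-torsion, $\Sha_\fP(g/K)$ is finite and
\[ \len\Sha_\fP(g/K)=2\len\bigl(H^1_f(K,T)/\cO y_K\bigr)-2t. \]
\end{theorem}

\begin{proof}
Let $B$ be the length of the quotient of $\Sel_\fP(g/K)$ by its divisible part. Choose $m$ so large that $h>|t|+2B$, and write $\kappa_n$ for $\kappa_{n,m}(g)$. By Theorem \ref{bcgs-thm}, there are primes $v_1,\dots,v_\nu$ (possibly none) with $\bar\kappa_{v_1\cdots v_\nu}\neq0$. Put $v_{\nu+1}:=p$.

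\emph{Step 1: choice of the primes.} We construct distinct Kolyvagin primes $\ell_1,\dots,\ell_{\nu+1}$ of level $m+c$, different from the $v_j$. With $n_i:=\ell_1\cdots\ell_i$, they will satisfy:
\begin{itemize}
\item[(a)] $\bar\kappa_{n_iv_{i+1}\cdots v_\nu}\neq0$ for $i\leq\nu$, and $\loc_\p\bar\kappa_{n_{\nu+1}}\neq0$;
\item[(b)] $H(n_i)$ is the direct sum of $R$ and a module of length $B_i\leq B$.
\end{itemize}
Both conditions hold for $i=0$, with $B_0=B$. Suppose that they hold for $i-1$. Choose $s\in H(n_{i-1})$ of order $h$; replacing it by one of $(1\pm\tau)s$, we may take it to be an eigenvector, say of sign $\epsilon$. Let $\xi$ be the class given by Lemma \ref{exchange-lemma} for $n=n_{i-1}v_i\cdots v_\nu$ and $v=v_i$. By Lemma \ref{cheb-lemma}, choose $\ell=\ell_i$ so that $\loc_\ell$ preserves the orders of $s$, $\xi$ and $\bar\kappa_n$. Then (a) holds for $i$.

To check (b), let $b_i$ be the length of $\loc_\ell H(n_{i-1})^{-\epsilon}$, so that $b_i\leq B$. The modules $H(n_{i-1})$ and $H(n_i)$ have the same kernel under $\loc_\ell$. By (D2) and Lemma \ref{plane-lemma}, on each eigenspace the lengths of their images add up to $h$. These lengths are $h$ and $0$ for the sign $\epsilon$, and they are $b_i$ and $h-b_i$ for the sign $-\epsilon$. So $\loc_\ell H(n_i)$ is cyclic of length $h-b_i$, and
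\[ \len H(n_i)=h+B_{i-1}-2b_i<2(h-b_i). \]
Thus $H(n_i)$ is not of the form $X\oplus X$. By (D1), condition (b) holds with $B_i=B_{i-1}-2b_i$.

\emph{Step 2: the last module.} Let $n:=n_{\nu+1}$. By (a) and Lemma \ref{exchange-lemma}(2), no non-zero class in $\bar H(n)$ is trivial at both primes above $p$. A class in $H(n)$ that is killed by $\varpi$ comes from $H^1(K,E[p]\otimes\F)$. If it is trivial above $p$, then it comes from a class in $\bar H(n)\otimes\F$ that is trivial above $p$. This is because $E(\Q_p)[p]=0$ and the local conditions for $g$ and $f$ agree away from $p$. Hence localization above $p$ embeds $H(n)$ into $R^2$.

By (b) and (D1), this forces $H(n)\simeq R$, so $B_{\nu+1}=0$ and $\sum_ib_i=B/2$. It also follows that $\tau$ acts on $H(n)$ by a sign, so that $\loc_\p$ alone is injective on $H(n)$. Corollary \ref{transfer-coro} now gives $t\geq0$ and
\[ \ord(\kappa_{n_{\nu+1}})=h-t. \]

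\emph{Step 3: descent to $n=1$.} We claim that if $\ord(\kappa_{n_i})>B+b_i$, then
\begin{equation}\label{descent-eq}
\ord(\kappa_{n_{i-1}})=\ord(\kappa_{n_i})-b_i.
\end{equation}
Let $\ell=\ell_i$ and $s$ be as in Step 1, and let $s'$ generate a free summand of $H(n_i)$. A complement of $Rs'$ is killed by $\varpi^B$, and $B<h-b_i$, so $\loc_\ell s'$ has order $h-b_i$. Since $\varpi^B\kappa_{n_i}\in Rs'$, we get
\[ \ord(\loc_\ell\kappa_{n_i})=\ord(\kappa_{n_i})-b_i>B. \]
By Proposition \ref{kol-prop}, this is also the order of $\loc_\ell\kappa_{n_{i-1}}$. Finally, $\varpi^B\kappa_{n_{i-1}}$ lies in $Rs$, on which $\loc_\ell$ is injective. This proves \eqref{descent-eq}.

Since $h-t-B/2>3B/2\geq B+b_i$, we can apply \eqref{descent-eq} successively for $i=\nu+1,\dots,1$. We find
\[ \ord(\kappa_1)=h-t-B/2>0. \]
The module $H^1(K,T)$ is torsion-free, $H^1_f(K,T)$ is a saturated submodule of rank $1$, and $H^1(K,T)/p^m$ embeds into $H^1(K,T/p^m)$. Hence $y_K$ is non-torsion and $H^1_f(K,T)/\cO y_K$ has length $t+B/2$. In particular $\Lambda(g/K)=H^1_f(K,V)$, so $\Sha_\fP(g/K)$ has length $B$.
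\end{proof}

\subsection{Results over $\Q$}\label{Q-subsec}

We use the theorem of Bump--Friedberg--Hoffstein (\cite[p.~543]{BFH}). It provides an imaginary quadratic field $K$, split at any given finite set of primes, whose character $\chi_K$ satisfies
\begin{equation}\label{bfh-eq}
r_\an(g\otimes\chi_K)=1-r_{\min}(g).
\end{equation}

\begin{proof}[Proof of Theorem B(1)]
If $s=0$, then $H^1_f(\Q,V)=0$ and there is nothing to prove. If $s=1$, then $r_{\min}(g)=1$ by \eqref{parity-eq}. Choose $K$ as in \eqref{bfh-eq}, split at the primes dividing $6MNp$. Since $L(g\otimes\chi_K,k/2)\neq0$, Kato's theorem gives $H^1_f(\Q,V\otimes\chi_K)=0$ (\cite[Theorem 14.2]{Kato}). Hence $H^1_f(K,V)=H^1_f(\Q,V)$ is a line. By Theorem \ref{K-thm}, it is spanned by $y_K$. Therefore $\cores_{K/\Q}y_K$ is a non-zero element of $\Lambda(g/\Q)$, and $\Lambda(g/\Q)=H^1_f(\Q,V)$.
\end{proof}

\section{Elliptic curves of rank at most two and analytic ranks}

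It remains to combine Theorem B with the results of Section \ref{selmer-sec} and with the Gross--Zagier formula.

\subsection{Results on Shafarevich--Tate groups}\label{A-subsec}

\begin{proof}[Proof of Theorem A]
By \eqref{parity-eq} for $f$, we have $\varepsilon(f)=(-1)^r$. So either $\varepsilon(g)=\varepsilon(f)$ and $r\leq1$, or $\varepsilon(g)=-\varepsilon(f)$ and $r\leq2$.

Under the assumptions in (1), $\Sel^{\varepsilon(f)}[p]=E(\Q)/pE(\Q)$ has dimension $r$. If $\varepsilon(g)=-\varepsilon(f)$, then Lemma \ref{two-lemma} shows that $\Sel^{\varepsilon(g)}[p]$ has dimension $|r-1|$. In both cases Proposition \ref{compare-prop} gives $\dim_\F\Sel_\fP(g/\Q)[\varpi]\leq1$. By \eqref{parity-eq}, $\Sel_\fP(g/\Q)$ is divisible of corank $r_{\min}(g)$. Theorem B then shows that $r_{\alg,\fP}(g)=r_{\min}(g)$ and that $\Sha_\fP(g/\Q)$ is finite. Being also divisible, this group is zero.

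For (2), note that a rational point of infinite order has non-zero image in $H^1(\Q_p,V_pE)$. By Lemma \ref{two-lemma}, the coranks of $\Sel^{\varepsilon(f)}$ and $\Sel^{-\varepsilon(f)}$ are therefore $r$ and $|r-1|$, so $\Sel^{\varepsilon(g)}$ has corank at most $1$. Choose $a$ so that $p^{a-1}$ kills the quotients of $\Sel^+$ and $\Sel^-$ by their divisible parts. If \eqref{cong-eq} holds modulo $p^a$, then Proposition \ref{compare-prop} shows that $\Sel_\fP(g/\Q)$ contains no copy of $(\cO/p^a)^2$. Its corank is thus at most $1$, and it equals $r_{\min}(g)$ by \eqref{parity-eq}. We conclude by Theorem B.
\end{proof}

\subsection{Results on analytic ranks}\label{C-subsec}

\begin{proof}[Proof of Theorem C]
By \eqref{parity-eq}, the Selmer corank of $g$ is $r_{\min}(g)$. Choose $K$ as in \eqref{bfh-eq}, split at the primes dividing $6MNp$. By the theorems of Gross--Zagier and Kolyvagin--Logachev (\cite{GZ}, \cite{Kol-Log}), the Selmer corank of $g\otimes\chi_K$ is $1-r_{\min}(g)$. Hence $\Sel_\fP(g/K)$ has corank $1$, and the Heegner point in $A_g(K)$ is non-torsion by Theorem \ref{K-thm}. The Gross--Zagier formula gives $r_\an(g)+r_\an(g\otimes\chi_K)=1$, that is, $r_\an(g)=r_{\min}(g)$. The remaining assertions follow from \cite{GZ} and \cite{Kol-Log} applied to $g$.
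\end{proof}

\subsection{An example in rank two}

Let $E$ be the curve $y^2+y=x^3+x^2-2x$, of conductor and discriminant $389$ and of rank $2$, and let $p=5$. One counts $\#\tilde E(\F_5)=9$, so $5$ is ordinary and $E(\Q_5)[5]=0$. At $389$ the Tamagawa number is $1$ and $\#\tilde E^{\mathrm{ns}}(\F_{389})=388$, so $E(\Q_{389})[5]=0$. The action on $E[5]$ is surjective and $\Sha(E/\Q)[5]=0$ (\cite{SW}). The rational point $(-14/25,\,91/125)$ generates the formal group of $E$ over $\Z_5$, so it does not lie in $5E(\Q_5)$.

Part (1) of Theorem A therefore applies. Every newform $g$ of level $389$, trivial character and root number $-1$ that satisfies \eqref{cong-eq} has $r_{\alg,\fP}(g)=1$ and $\Sha_\fP(g/\Q)=0$, whatever its weight. By Theorem C, every newform of weight $2$, level $389\cdot5^n$, trivial character and root number $-1$ that satisfies \eqref{cong-eq} has analytic rank exactly $1$.

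\end{document}
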